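# A short proof of 2-jet determination for strongly pseudoconvex CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tumanov proved that a $C^2$ CR diffeomorphism between $C^4$ strongly pseudoconvex, Levi generating submanifolds of $\mathbb C^n$, of any codimension, is determined by its 2-jet at a point. We give a short proof under the same hypotheses. The only theorem of CR geometry that we quote is the Baouendi–Treves approximation theorem.

## 1. Introduction

Let $M\subset\mathbb C^n$ be a generic $C^4$ submanifold of real codimension $k\ge1$, and put $m=n-k$. In suitable holomorphic coordinates $Z=(z,w)$ centred at a point $p\in M$, with $z=x+iy\in\mathbb C^k$ and $w\in\mathbb C^m$, it is a graph

$$x=h(y,w),\qquad h_j=\langle A_jw,w\rangle+O(|y|^3+|w|^3).\tag{1}$$

Here the $A_j$ are Hermitian matrices and $\langle a,b\rangle=\sum a_l\bar b_l$. For $c\in\mathbb R^k$ put $A(c)=\sum c_jA_j$. The manifold is *Levi generating* at $p$ if the $A_j$ are linearly independent. It is *strongly pseudoconvex* at $p$ if $A(c)>0$ for some $c$.

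**Theorem** (Tumanov [T3, Theorem 1.1]). *Let $M_1,M_2\subset\mathbb C^n$ be generic, strongly pseudoconvex, Levi generating submanifolds of class $C^4$, and let $p\in M_1$. Two germs at $p$ of $C^2$ CR diffeomorphisms $M_1\to M_2$ with the same 2-jet at $p$ coincide.*

**Earlier work.** For real analytic Levi nondegenerate hypersurfaces, 2-jet determination goes back to É. Cartan, Tanaka, and Chern–Moser [CM]. Bertrand and Blanc-Centi [BB] brought stationary discs into the finitely smooth problem. Their method was extended in [BBM, BM1] to higher codimension, under conditions that force $k\le2m$. Without positivity, 2-jet determination can fail even for nondegenerate quadrics [Me]. We know of three treatments of the general strongly pseudoconvex case.

- The original proof [T3] rests on the theory developed in [T1, T2, ST]. It quotes the structure of lifts, the existence and uniqueness of a $4n$-parameter family of stationary discs, and two parametrizations of this family near a non-defective disc. It also quotes a criterion for defect and the stability of non-defectiveness. It then finds a non-defective disc using analytic perturbation theory of Hermitian matrices.
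- Tumanov [T4] later treated a larger class of Levi forms, using weighted jets, an ODE along CR curves, and a computation of infinitesimal automorphisms of quadrics. That proof is for $C^5$ manifolds and $C^5$ maps. He remarks, without details, that the smoothness can be lowered.
- Bertrand and Meylan [BM2] prove 2-jet determination for $C^3$ automorphisms of $C^4$ strongly Levi nondegenerate manifolds whose model has a non-defective stationary lift. In the strongly pseudoconvex case they obtain such a lift from [T3].

**What is new.** Our contribution is the proof, which has three simplifications.

1. If a self-map $f$ has the 2-jet of the identity, the CR vector field $V=(f'(Z)^{-1}-I)(f(Z)-Z)$ is $o(|Z|^3)$ and, by convexity, has a sign. Harnack's inequality then shows that $f$ fixes the stationary discs through the base point, whether or not they are defective (§3). No uniqueness theorem for discs, and no parametrization of discs by jets, is needed.
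2. It remains only to show that discs joining enough pairs of points exist. We prove this from scratch, by one contraction argument at one explicit disc (§4).
3. The perturbation theory of [T3, §6] is replaced by the observation that a line of Hermitian matrices cannot have constant spectrum (end of Lemma 3).

**Borrowed ideas.** Stationary discs, and the idea of pairing their conormals with a displacement and using convexity, are due to Lempert [L]. The Harnack step is the mechanism of the Burns–Krantz theorem [BK]. It was combined with Lempert's discs for wedges in [BZZ] and for strongly linearly convex domains in [HW]. The disc equations and the form of the model disc follow [T1]. The use of Pinchuk's scaling, and the choice of a matrix with the most distinct eigenvalues, follow [T3].

## 2. Preliminaries and reduction

**Coordinates.** Let $M=M_1$ be given by (1). After linear changes of $z$ and $w$ we have $A(e)=A_1=I$, where $e=(1,0,\dots,0)$. Now replace $z_1$ by $z_1-\sum z_j^2$. This adds $|y|^2-|x|^2$ to $x_1$ and $-2x\cdot y$ to $y_1$. Since $x=O(|y|^2+|w|^2)$ on $M$, the new graphing function satisfies

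$$h_j=\langle A_jw,w\rangle+\delta_{j1}|y|^2+O(|y|^3+|w|^3).\tag{2}$$

The real Hessian of $h_1$ at $0$ is positive definite. Hence, for all row vectors $\gamma\in\mathbb R^k$ near $e$, the function $\gamma h=\sum\gamma_jh_j$ is strictly convex on a fixed ball about $0$.

Put $\rho=h-x$. The real covectors that annihilate the tangent space of $M$ are

$$\gamma\,d\rho=2\operatorname{Re}(\gamma\,\partial\rho),\qquad\text{where}\quad \gamma\,\partial\rho=\bigl(-\tfrac12\gamma(I+ih_y),\ \gamma h_w\bigr),\quad\gamma\in\mathbb R^k.$$

**The disc algebra.** Let $\mathbb T$ be the unit circle, with variable $\zeta$, and let $\int$ denote the mean over $\mathbb T$. Let $\mathcal A$ be the algebra of continuous functions on $\mathbb T$ that extend holomorphically to the unit disc. We use the same notation for vector functions. Elements of $\zeta\mathcal A$ have mean zero, and an element of $\mathcal A$ that vanishes on an arc is zero. We also need a division rule.

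**(D)** *If $g$ is continuous on $\mathbb T$, $|a|=1$, and $(\zeta-a)g\in\mathcal A$, then $g\in\mathcal A$.*

Indeed, $\hat g(j-1)=a\hat g(j)$ for $j<0$. So the Fourier coefficients of negative index all have the same modulus. They tend to zero, so they vanish.

**CR functions.** Since $M$ is generic, the forms $dZ_1,\dots,dZ_n$ are pointwise independent on $M$. A $C^1$ function $g$ on $M$ is CR if $dg$ lies in their span, that is, if $dg\wedge dZ_1\wedge\dots\wedge dZ_n=0$.

The Baouendi–Treves theorem ([BT]; see [Bo, Chapter 13]) states that a $C^1$ CR function defined near a point of a generic $C^2$ submanifold is a uniform limit of holomorphic polynomials on a smaller neighbourhood of that point in the submanifold. It has the following immediate consequence.

**(BT)** *Let $g$ be a $C^1$ CR function near $0\in M$. Then $g\circ\phi\in\mathcal A$ for every $\phi:\mathbb T\to M$ in $\mathcal A$ with $\sup|\phi|$ small enough.*

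**Definition.** An *$\varepsilon$-disc* is a $C^1$ map $\phi:\mathbb T\to M$ for which there is a continuous $\gamma:\mathbb T\to\mathbb R^k$ with

$$\phi\in\mathcal A,\qquad \zeta\,\gamma\,\partial\rho(\phi)\in\mathcal A,\tag{3}$$

and with $|\phi|<\varepsilon$ and $|\gamma-e|<\varepsilon$ on $\mathbb T$.

Condition (3) says that $\phi$ is a stationary disc. The theorem follows from two propositions.

**Proposition 1.** *Let $f$ be a germ at $0$ of a $C^2$ CR map $M\to M$ with the 2-jet of the identity. If $\varepsilon$ is small, then $f\circ\phi=\phi$ for every $\varepsilon$-disc with $\phi(1)=0$.*

**Proposition 2.** *For every $\varepsilon>0$ there are nonempty open sets $U_+,U_-\subset M$, with $0\in U_+$, such that for all $p_\pm\in U_\pm$ some $\varepsilon$-disc satisfies $\phi(1)=p_+$ and $\phi(-1)=p_-$.*

**Proof of the Theorem.** Let $f_1,f_2$ be the two germs. Then $f=f_2^{-1}\circ f_1$ has the 2-jet of the identity. Fix $\varepsilon$ small enough for Proposition 1 and for (BT) applied to $f$. The two propositions, with $p_+=0$, give $f=\mathrm{id}$ on $U_-$.

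Now join an arbitrary $p_+\in U_+$ to a point of $U_-$ by an $\varepsilon$-disc $\phi$. The function $f\circ\phi-\phi$ lies in $\mathcal A$ and vanishes on an arc around $-1$. So it vanishes identically, and $f(p_+)=p_+$. Thus $f=\mathrm{id}$ near $0$. ∎

## 3. Proof of Proposition 1

**The vector field.** Since $f$ is CR, we have $df=D\,dZ$ on $M$ for a unique complex $n\times n$ matrix function $D$, which is of class $C^1$. Its entries are CR. To see this, wedge the identity

$$0=d(df_i)=\sum_l dD_{il}\wedge dZ_l$$

with all the $dZ_l$ except $dZ_j$. This gives $dD_{ij}\wedge dZ_1\wedge\dots\wedge dZ_n=0$.

Near $0$ in $M$ define

$$u=f(Z)-Z,\qquad V=(D^{-1}-I)\,u .$$

By hypothesis, $u=o(|Z|^2)$ and $D-I=o(|Z|)$. So $V$ is a $C^1$ CR map to $\mathbb C^n$, and $V=o(|Z|^3)$.

**Its sign.** We claim that, for $(Z,\gamma)\in M\times\mathbb R^k$ near $(0,e)$,

$$\operatorname{Re}\bigl(\gamma\,\partial\rho(Z)\,V(Z)\bigr)\ge0,\quad\text{with equality only if }f(Z)=Z.\tag{4}$$

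If $f(Z)=Z$ then $V(Z)=0$, so assume $f(Z)\ne Z$. Let $\xi=\gamma\,d\rho(Z)$ and $\xi'=\xi\circ D(Z)^{-1}$. The real covector $\xi'$ annihilates $D(Z)T_ZM=T_{f(Z)}M$. Hence $\xi'=\gamma'\,d\rho(f(Z))$ for some $\gamma'\in\mathbb R^k$. Since $\gamma'_j=-\xi'(\partial/\partial x_j)$ and $D(Z)$ is near $I$, the vector $\gamma'$ is also near $e$.

The points $Z$ and $f(Z)$ of the graph $M$ have different $(y,w)$-coordinates. So both $\gamma\rho$ and $\gamma'\rho$ are strictly convex on the segment from $Z$ to $f(Z)$, and both vanish at its ends. Such a function has negative derivative at the first end and positive derivative at the second. Thus $\xi(u)<0<\xi'(u)$, and

$$\xi(V)=\xi'(u)-\xi(u)>0 .$$

This proves (4).

**Restriction to a disc.** Let $\phi$ be an $\varepsilon$-disc with $\phi(1)=0$ and $\varepsilon$ small. By (3) and (BT),

$$G=\zeta\,\gamma\,\partial\rho(\phi)\,V(\phi)\in\mathcal A .$$

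Since $\phi$ is $C^1$, we have $G=o(|1-\zeta|^3)$ on $\mathbb T$. Applying (D) three times gives $G=-(1-\zeta)^3H$ with $H\in\mathcal A$ and $H(1)=0$.

Put $K=(1-\zeta)H$. On $\mathbb T$ we have $(1-\zeta)^2=-\zeta|1-\zeta|^2$. Hence, by (4),

$$\operatorname{Re}K=\frac{\operatorname{Re}\bigl(\gamma\,\partial\rho(\phi)\,V(\phi)\bigr)}{|1-\zeta|^2}\ge0\qquad\text{on }\mathbb T\setminus\{1\}.$$

The Poisson kernel at $r\in(0,1)$ is at least $(1-r)/(1+r)$. Therefore

$$\int\operatorname{Re}K\le\frac{1+r}{1-r}\operatorname{Re}K(r)=(1+r)\operatorname{Re}H(r)\longrightarrow0\qquad(r\to1).$$

So $\operatorname{Re}K=0$ on $\mathbb T$, and the equality case of (4) gives $f\circ\phi=\phi$. ∎

## 4. Proof of Proposition 2

Let $W$ be the Sobolev space of functions on $\mathbb T$ with two derivatives in $L^2$. It is a Banach algebra, continuously embedded in $C^1$. Let $W_{\mathbb R}$ consist of its real elements, and put $W_{\mathcal A}=W\cap\mathcal A$. We use two operators, both bounded by Parseval's identity.

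- The Hilbert transform $T:W_{\mathbb R}\to W_{\mathbb R}$ is defined by $g+iTg\in\mathcal A$ and $(Tg)(1)=0$.
- The projection $\Pi:W\to\zeta^2W_{\mathcal A}$ deletes the Fourier terms of index $\le1$. Thus $\Pi g=0$ if and only if $\zeta\bar g\in\mathcal A$.

Finally, put $s=\operatorname{Im}\zeta=(\zeta^2-1)/(2i\zeta)$.

### Step 1. The equations

Let $h^t(y,w)=t^{-2}h(t^2y,tw)$ for $t>0$, and let $h^0_j=\langle A_jw,w\rangle$. By (2) and Taylor's formula, $h^t\to h^0$ in $C^4$ on bounded sets as $t\to0$.

Given $(y_\pm,w_\pm)\in\mathbb R^k\times\mathbb C^m$, we seek

$$X=(\lambda,\gamma,w,y)\in\mathbb R^k\times W_{\mathbb R}^k\times W_{\mathcal A}^m\times W_{\mathbb R}^k$$

solving the following system, in which $h^t$ and its derivatives are evaluated at $(y,w)$:

$$
\begin{aligned}
&\text{(a)}\quad \gamma+T(\gamma h^t_y)-s\lambda=e,\\
&\text{(b)}\quad \Pi(\gamma h^t_{\bar w})=0,\qquad w(1)=w_+,\qquad w(-1)=w_-,\\
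&\text{(c)}\quad y-Th^t=y_+,\\
&\text{(d)}\quad y(-1)=y_- .
\end{aligned}
$$

For $t>0$, a solution gives a $C^1$ map

$$\phi=\bigl(t^2(h^t+iy),\ tw\bigr):\mathbb T\to M,\tag{5}$$

and the points $\phi(\pm1)$ have $(y,w)$-coordinates $(t^2y_\pm,tw_\pm)$.

This map satisfies (3). First, $\phi\in\mathcal A$ by Bishop's equation (c). Next,

$$\gamma\,\partial\rho(\phi)=\bigl(-\tfrac12\gamma(I+ih^t_y),\ t\gamma h^t_w\bigr).$$

With $g=\gamma h^t_y$, equation (a) gives $\zeta\gamma(I+ih_y^t)=\zeta(e+s\lambda)+i\zeta(g+iTg)\in\mathcal A$. Equation (b) gives $\zeta\gamma h^t_w\in\mathcal A$.

Let $\Phi_t(X)$ denote the list of left sides of (a)–(d). It lies in the real Banach space

$$W_{\mathbb R}^k\times\bigl(\zeta^2W_{\mathcal A}^m\times\mathbb C^m\times\mathbb C^m\bigr)\times W_{\mathbb R}^k\times\mathbb R^k .$$

We shall find a solution for $t=0$ at which $d\Phi_0$ is invertible, and then perturb it.

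### Step 2. An explicit solution for $t=0$

**Lemma 3.** *There are arbitrarily small $\lambda^0\in\mathbb R^k$ for which $Q=I+sA(\lambda^0)$ is positive definite on $\mathbb T$ and some $\omega\in W^m_{\mathcal A}$ has the following properties:*

1. *$\omega(1)=0$ and $\Pi(Q\omega)=0$;*
2. *if $\mu\in\mathbb R^k$ and $A(\mu)\omega\equiv0$, then $\mu=0$.*

*Proof.* Choose $\lambda^0$ so that $P=A(\lambda^0)$ has the largest possible number of distinct eigenvalues. Call them $\alpha_1,\dots,\alpha_N$, and choose corresponding eigenvectors $v_1,\dots,v_N$. We may multiply $\lambda^0$ by any small positive number, so assume $|\alpha_j|<1$. Then $Q>0$, and $\alpha_j=2b_j/(1+b_j^2)$ with distinct $b_j\in(-1,1)$. Put

$$\omega=\sum_{j=1}^N\frac{1-\zeta}{1-ib_j\zeta}\,v_j .$$

On $\mathbb T$ we have $1+\alpha_js=|1-ib_j\zeta|^2/(1+b_j^2)$. Hence

$$Q\omega=\sum_{j=1}^N\frac{(1-\zeta)(1+ib_j\bar\zeta)}{1+b_j^2}\,v_j ,$$

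which has no Fourier terms of index $\ge2$. This proves property 1.

Now let $B=A(\mu)$ and $B\omega\equiv0$. The functions $(1-ib_j\zeta)^{-1}$ are linearly independent, so $Bv_j=0$ for all $j$. Thus, for every real $\tau$, the Hermitian matrix $P+\tau B$ has the eigenvalues $\alpha_1,\dots,\alpha_N$. By maximality of $N$ it has no others. So its operator norm does not depend on $\tau$, which forces $B=0$. Since the $A_j$ are independent, $\mu=0$. ∎

For $t=0$ we have $h^0_y=0$ and $\gamma h^0_{\bar w}=A(\gamma)w$. Therefore

$$X^0=\bigl(\lambda^0,\ e+s\lambda^0,\ \omega,\ Th^0(\omega)\bigr)$$

solves (a)–(d) for $t=0$, with $(y_+,w_+)=0$ and with some value $(y^0_-,w^0_-)$ of $(y_-,w_-)$.

Consider the operator

$$W^m_{\mathcal A}\to\zeta^2W_{\mathcal A}^m\times\mathbb C^m\times\mathbb C^m,\qquad w\mapsto\bigl(\Pi(Qw),\,w(1),\,w(-1)\bigr).\tag{6}$$

For $Q=I$ it is invertible, since $\Pi w$ prescribes all Taylor coefficients but the first two, and $w(\pm1)$ then prescribe those two. We fix $\lambda^0$ in Lemma 3 so small that (6) is invertible and $|\lambda^0|<\varepsilon$.

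### Step 3. The derivative $L=d\Phi_0(X^0)$ is invertible

The operator $L$ sends $(\mu,\dot\gamma,\dot w,\dot y)$ to

$$\dot\gamma-s\mu,\qquad\bigl(\Pi(Q\dot w+A(\dot\gamma)\omega),\ \dot w(1),\ \dot w(-1)\bigr),\qquad\dot y-T\dot x,\qquad\dot y(-1),$$

where $\dot x_j=2\operatorname{Re}\langle\dot w,A_j\omega\rangle$. Given $\mu$ and any values of the first three entries, we can solve uniquely for $\dot\gamma$, then for $\dot w$ by (6), and then for $\dot y$. The last entry becomes an affine function of $\mu$, from $\mathbb R^k$ to $\mathbb R^k$. So it suffices to show that $L$ is injective.

Suppose all four entries vanish, and put $B=A(\mu)$. The $C^1$ functions $\dot w$ and $\dot z=\dot x+i\dot y$ lie in $\mathcal A$ and vanish at $\pm1$. By (D), both $\eta=\dot w/s$ and $\dot z/s$ lie in $\zeta\mathcal A$. Hence

$$0=\operatorname{Re}\int\frac{\mu\cdot\dot z}{s}=2\operatorname{Re}\int\langle\eta,B\omega\rangle.\tag{7}$$

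Put $R=Q\eta+B\omega$. Since $\dot\gamma=s\mu$, the second entry gives $\Pi(sR)=0$, that is, $(\zeta^2-1)\bar R\in\mathcal A$. By (D), $\bar R\in\mathcal A$. So $\langle\eta,R\rangle\in\zeta\mathcal A$, and with (7) we get

$$0=\operatorname{Re}\int\langle\eta,R\rangle=\int\langle\eta,Q\eta\rangle .$$

Since $Q>0$, we have $\eta=0$, and so $\dot w=0$. Now both $B\omega=R$ and its conjugate lie in $\mathcal A$. So $B\omega$ is constant, equal to $B\omega(1)=0$. Lemma 3 gives $\mu=0$. Then $\dot\gamma=0$ and $\dot y=0$, as required.

### Step 4. Perturbation

For small $t$, the maps $\Phi_t$ are $C^1$ on the unit ball about $X^0$, and $\Phi_t\to\Phi_0$ and $d\Phi_t\to d\Phi_0$ uniformly there. To check this, let $v$ range over a bounded set of vector functions with components in $W$. For $g\in C^2$, the formula

$$(g\circ v)''=d^2g(v)(v',v')+dg(v)v''$$

shows that $v\mapsto g\circ v\in W$ is continuous and bounded by $C\|g\|_{C^2}$. For $g\in C^3$, apply this to $dg$ in the identity

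$$g(v+\dot v)-g(v)=\int_0^1dg(v+\tau\dot v)\,\dot v\,d\tau .$$

It follows that $v\mapsto g\circ v$ is $C^1$, with derivative bounded by $C\|g\|_{C^3}$. The norms of $g$ are taken on a fixed large ball. The assertion about $\Phi_t$ follows, because $h^t,h^t_y,h^t_{\bar w}$ converge to $h^0,h^0_y,h^0_{\bar w}$ in $C^3$.

We can therefore choose a closed ball $\mathcal B$ about $X^0$, of radius $\delta>0$, on which $|\gamma-e|<\varepsilon$ and $\|I-L^{-1}d\Phi_t\|\le\frac12$ for all small $t$. Let $Y$ be the list of right sides of (a)–(d). Suppose that $t$ is small, and that $(y_+,w_+)$ and $(y_-,w_-)$ lie in small fixed open neighbourhoods of $0$ and $(y^0_-,w^0_-)$ respectively. Then $\|L^{-1}(\Phi_t(X^0)-Y)\|\le\delta/2$. So

$$X\mapsto X-L^{-1}\bigl(\Phi_t(X)-Y\bigr)$$

is a contraction of $\mathcal B$ into itself, and its fixed point solves (a)–(d).

Fix such a $t>0$, so small that the map (5) satisfies $|\phi|<\varepsilon$ for all $X\in\mathcal B$. By Step 1, each of our solutions gives an $\varepsilon$-disc. The points $\phi(\pm1)$ have coordinates $(t^2y_\pm,tw_\pm)$, so they range independently over open sets $U_\pm\subset M$ with $0\in U_+$. This proves Proposition 2 and completes the proof of the Theorem. ∎
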